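\documentclass{amsart}

\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\KK}{\mathscr{K}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Density estimates without barriers]{Density estimates
for nonlocal phase transitions \\ without barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the density estimates of Savin and Valdinoci for
minimizers of the sum of the squared $H^s$ Gagliardo seminorm and a
double-well potential energy. One argument covers all $s\in(0,1)$.

It needs no barrier and no iteration. An upper bound for the energy, obtained
from the law of cosines, is compared with a lower bound, obtained by
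translating a level set, at a single well chosen radius.
\end{abstract}

\maketitle

\section{Introduction}

In the Allen--Cahn theory of phase coexistence, a potential with wells at
$\pm1$ favors the pure phases and a gradient term penalizes the passage from
one to the other. Caffarelli and C\'ordoba \cite{CC} showed that, around any
point of the interface of a minimizer, each phase fills a definite fraction of
every large ball. This density estimate is what improves the $L^1$ convergence
of rescaled minimizers to uniform convergence of their interfaces.

Savin and Valdinoci \cite{SV} proved the analogous result for long-range
interactions, where a Gagliardo seminorm takes the place of the gradient term.
The aim of this note is to give a simpler proof of their theorem.

Fix $n\ge1$ and $s\in(0,1)$. Let $X$ be the set of measurable functions from
$\R^n$ to $[-1,1]$, and write $\CC\Omega:=\R^n\setminus\Omega$. For $u\in X$
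we set
$$\KK(u;\Omega):=\frac12\iint_{\R^{2n}\setminus(\CC\Omega\times\CC\Omega)}
\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy$$
and
$$\EE(u;\Omega):=\KK(u;\Omega)+\int_\Omega W(u)\,dx.$$
A function $u\in X$ is a \emph{minimizer} in $\Omega$ if $\EE(u;\Omega)$ is
finite and does not exceed $\EE(w;\Omega)$ for any $w\in X$ equal to $u$ in
$\CC\Omega$. As in \cite{SV}, the potential $W\in C^2([-1,1])$ satisfies
\begin{equation}\label{W}
W>0\ \text{ in }(-1,1),\qquad W(\pm1)=W'(\pm1)=0,\qquad W''(\pm1)>0.
\end{equation}
The letters $c$ and $C$ stand for positive constants that depend only on $n$,
$s$ and $W$, and whose value may vary. By \eqref{W}, for each
$\theta\in(-1,1)$ there is $c_\theta>0$ such that
\begin{equation}\label{quad}
W(t)\le C(1+t)^2\ \text{ in }[-1,1],\qquad
W(t)\ge c_\theta(1+t)^2\ \text{ in }[-1,\theta].
\end{equation}

The dependence on $s$ is carried by the function
$$\omega(\rho):=\frac1\rho\int_0^\rho\frac{dt}{(1+t)^{2s}},\qquad\rho>0.$$
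For $\rho\ge1$, up to factors bounded above and below in terms of $s$,
\begin{equation}\label{omega}
\omega(\rho)\asymp
\begin{cases}
\rho^{-2s}&\text{if }s\in(0,1/2),\\
\rho^{-1}\log(1+\rho)&\text{if }s=1/2,\\
\rho^{-1}&\text{if }s\in(1/2,1).
\end{cases}
\end{equation}
One may think of $\omega(\rho)$ as the energy per unit volume of a droplet of
radius $\rho$.

We begin with an energy bound of Caccioppoli type.

\begin{thm}\label{UP}
Let $u$ be a minimizer in $B_R$ and let $1\le\rho\le R/3$. Then there is
$v\in X$, with $v\le u$, $v=u$ in $B_\rho$ and $v=-1$ in $\CC B_{3\rho}$,
such that
$$\EE(v;\R^n)\le C\,\omega(\rho)\int_{\R^n}
\frac{(1+u(x))^2}{(1+|x|/\rho)^{n+2s}}\,dx.$$
\end{thm}

The right-hand side is at most $C\rho^n\omega(\rho)$, which is the order of
the energy bound in \cite[Theorem 1.3]{SV}. What matters here is that it is
quadratic in the distance of $u$ from the phase $-1$.

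The main result is the density estimate \cite[Theorem 1.4]{SV}.

\begin{thm}\label{DE}
There is $\overline c>0$, depending only on $n$, $s$ and $W$, with the
following property. Given $\theta_1,\theta_2\in(-1,1)$, there is
$\overline R$, depending only on $n$, $s$, $W$, $\theta_1$ and $\theta_2$,
such that, for $R\ge\overline R$, every minimizer $u$ in $B_R$ with
$u(0)>\theta_1$ satisfies
$$\big|\{u>\theta_2\}\cap B_R\big|\ge\overline c\,R^n.$$
\end{thm}

The value $u(0)$ is that of the continuous representative of $u$. The interior
H\"older estimate for the linear equation, used in \cite{SV} for the same
purpose, is the only result that we quote without proof. The less regular
potentials allowed in \cite[Remark 1.5]{SV} are treated in Remark~\ref{weak}.

The other ingredient is an isoperimetric inequality, in which minimality plays
no role.

\begin{thm}\label{LOW}
If $v\in X$, $\ell>0$ and $|\{v>0\}|\le|B_\ell|/2$, then
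$$\EE(v;\R^n)\ge c\,\omega(\ell)\,\big|\{v>0\}\big|.$$
\end{thm}

To deduce Theorem~\ref{DE}, we take the last radius $\rho$ at which the
average of $(1+u)^2$ over $B_\rho$ is at least $12(\rho/R)^s$. At that radius
the larger balls carry a controlled mass, so Theorem~\ref{UP} shows that
$\{v>0\}$ costs at most $C\omega(\rho)$ per unit volume. By Theorem~\ref{LOW},
this is possible only if its volume is comparable to $\rho^n$, and this in
turn forces $\rho$ to be comparable to $R$.

Let us compare this with earlier work. The proof in \cite{SV} has four parts:
an energy bound, a barrier with prescribed polynomial decay (Lemma 3.1 there),
an estimate for the interaction of two sets proved with cubes and projections
(Theorem 1.6), and an induction on scales (Lemma 3.2). For $s<1/2$, the same
authors \cite{SV2} replaced the third part by the fractional Sobolev
inequality and kept the other three. Barriers are also used in the extensions
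to general kernels \cite{CV} and to degenerate potentials \cite{DFGV1,DFGV2}.
The degenerate case is not covered by the present argument.

Several of the ideas below are borrowed. For local functionals, Cesaroni,
Muratov and Novaga \cite[Appendix]{CMN} already simplified the proof of
\cite{CC} by working with $L^2$ averages and a simpler test function. The
identity behind Theorem~\ref{UP} is the nonlocal IMS localization formula of
mathematical physics, see \cite{LY,FLS}, and the average over the radius of
the cutoff comes from \cite{SV}. Theorem~\ref{LOW} does the job of
\cite[Theorem 1.6]{SV}. Its proof uses the classical device of splitting a
long translation into short ones, as in \cite{CSC,BBM}. Selecting an extremal
scale to control nonlocal tails is familiar from blow-up arguments such as
those of \cite{RS}. Our contribution is to combine these tools into a proof of
Theorem~\ref{DE}.

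Sections~\ref{SUP}, \ref{SDE} and~\ref{SLOW} contain the proofs of
Theorems~\ref{UP}, \ref{DE} and~\ref{LOW}, respectively.

\section{Proof of Theorem \ref{UP}}\label{SUP}

Let $f:=1+u$. For $r\in[\rho,2\rho]$ we split $u$ into an inner and an outer
part by setting
$$\alpha(x):=\frac\pi2\min\{(|x|-r)^+,1\},\qquad
v:=-1+f\cos\alpha,\qquad w:=-1+f\sin\alpha.$$
Both $v$ and $w$ lie between $-1$ and $u$. Moreover, $(v,w)=(u,-1)$ in $B_r$
and $(v,w)=(-1,u)$ in $\CC B_{r+1}$, with $r+1\le3\rho\le R$. So it only
remains to bound the energy of $v$ for some choice of $r$.

By the law of cosines,
\begin{align*}
&|v(x)-v(y)|^2+|w(x)-w(y)|^2\\
&\qquad=|u(x)-u(y)|^2+2f(x)f(y)\big[1-\cos(\alpha(x)-\alpha(y))\big]\\
&\qquad\le|u(x)-u(y)|^2+\frac{f(x)^2+f(y)^2}2\,|\alpha(x)-\alpha(y)|^2.
\end{align*}
As for the potential, $W(v)+W(w)$ equals $W(u)$ outside the shell
$S_r:=B_{r+1}\setminus B_r$, and is at most $Cf^2$ in $S_r$, by \eqref{quad}.
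Integrating, we get
\begin{equation}\label{split}
\EE(v;B_R)+\EE(w;B_R)\le\EE(u;B_R)+C\int_{\R^n}f^2\,\Gamma_r\,dx,
\end{equation}
where
$$\Gamma_r(x):=\chi_{S_r}(x)+
\int_{\R^n}\frac{|\alpha(x)-\alpha(y)|^2}{|x-y|^{n+2s}}\,dy.$$
Since $w=u$ in $\CC B_R$, the finite number $\EE(u;B_R)$ is at most
$\EE(w;B_R)$. Since $v=-1$ in $\CC B_R$, we have $\EE(v;B_R)=\EE(v;\R^n)$.
Hence \eqref{split} yields
\begin{equation}\label{cacc}
\EE(v;\R^n)\le C\int_{\R^n}f^2\,\Gamma_r\,dx.
\end{equation}

We claim that, for every $x\in\R^n$,
\begin{equation}\label{aver}
\frac1\rho\int_\rho^{2\rho}\Gamma_r(x)\,dr\le
\frac{C\,\omega(\rho)}{(1+|x|/\rho)^{n+2s}}.
\end{equation}
Let $d:=\big||x|-r\big|$. The bound
$|\alpha(x)-\alpha(y)|\le2\min\{|x-y|,1\}$ gives $\Gamma_r\le C$. If $d>2$,
then $x\notin S_r$ and $\alpha$ is constant in $B_{d/2}(x)$, so
$\Gamma_r(x)\le Cd^{-2s}$. Thus $\Gamma_r(x)\le C(1+d)^{-2s}$ in all cases,
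and
$$\frac1\rho\int_\rho^{2\rho}\Gamma_r(x)\,dr\le
\frac C\rho\int_{-\rho}^{\rho}\frac{dt}{(1+|t|)^{2s}}=2C\omega(\rho).$$
This proves \eqref{aver} for $|x|\le4\rho$. If $|x|>4\rho$, only the points
$y\in B_{3\rho}$ contribute to $\Gamma_r(x)$, and they satisfy
$|x-y|\ge|x|/4$. Therefore $\Gamma_r(x)\le C\rho^n|x|^{-n-2s}$, and
\eqref{aver} follows from $\rho^{-2s}\le4(1+\rho)^{-2s}\le4\omega(\rho)$.

By \eqref{aver} and Fubini's theorem, for some $r\in[\rho,2\rho]$ the
right-hand side of \eqref{cacc} obeys the bound in Theorem~\ref{UP}. \qed

\section{Proof of Theorem \ref{DE}}\label{SDE}

\subsection{Preliminary observations}

By \eqref{omega}, $\omega(\rho)\to0$ as $\rho\to+\infty$, and
\begin{equation}\label{gain}
\omega(\eps\rho)\ge c\,\eps^{-s}\,\omega(\rho)
\qquad\text{if }\eps\in(0,1)\text{ and }\eps\rho\ge1.
\end{equation}
(For $s=1/2$, use
$\log(1+\rho)\le\log(1+\eps\rho)+|\log\eps|\le C\eps^{-1/2}\log(1+\eps\rho)$.)

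Let $u$ be as in Theorem~\ref{DE}, with $R\ge2$, and define
$$m(t):=\int_{B_t}(1+u)^2\,dx.$$
The extension of $W$ by zero belongs to $C^1(\R)$, and truncation at $\pm1$
does not increase the corresponding energy. So the constraint $|u|\le1$ can be
ignored when taking variations, and $u$ is a weak solution of
$(-\Delta)^su=g$ in $B_R$, where $g$ is a constant multiple of $W'(u)$.
By \cite[Theorem 1.1(a)]{RS}, a bounded weak solution of this equation in
$B_1$ satisfies
$$\|u\|_{C^s(B_{1/2})}\le
C\big(\|u\|_{L^\infty(\R^n)}+\|g\|_{L^\infty(B_1)}\big).$$
In our case the right-hand side is at most $C$. Since $1+u(0)>1+\theta_1>0$,
we obtain
\begin{equation}\label{start}
m(1)\ge\mu
\end{equation}
for some $\mu>0$ depending only on $n$, $s$, $W$ and $\theta_1$.

\subsection{Conclusion of the proof of Theorem \ref{DE}}

Let $\Lambda:=12|B_1|$, and consider the radii $t>0$ for which
\begin{equation}\label{stop}
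m(t)\ge\Lambda R^{-s}\,t^{n+s}.
\end{equation}
As $m(t)\le4|B_1|t^n$, they satisfy $(t/R)^s\le1/3$, and so $t\le R/3$.
By \eqref{start}, $t=1$ is one of them once $R^s\ge\Lambda/\mu$. Since $m$ is
continuous, there is a largest such radius $\rho\in[1,R/3]$, and
\begin{equation}\label{doub}
m(\rho)=\Lambda R^{-s}\rho^{n+s},\qquad
m(t)\le(t/\rho)^{n+s}\,m(\rho)\quad\text{for all }t\ge\rho.
\end{equation}
In particular $\rho^{n+s}\ge\mu R^s/\Lambda$. So we can make $\rho$ as large
as we wish by enlarging $\overline R$.

By \eqref{doub},
$$\int_{\R^n}\frac{(1+u)^2\,dx}{(1+|x|/\rho)^{n+2s}}\le
m(\rho)+\sum_{j\ge0}2^{-j(n+2s)}\,m(2^{j+1}\rho)\le C\,m(\rho).$$
Consequently, the function $v$ given by Theorem~\ref{UP} satisfies
\begin{equation}\label{ener}
\EE(v;\R^n)\le C\,\omega(\rho)\,m(\rho).
\end{equation}

Let $\theta:=\max\{\theta_2,0\}$. Since $v=u$ in $B_\rho$, we deduce from
\eqref{quad} and \eqref{ener} that
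$$\int_{\{u\le\theta\}\cap B_\rho}(1+u)^2\,dx\le
\frac1{c_\theta}\int_{B_\rho}W(v)\,dx\le
\frac{C\omega(\rho)}{c_\theta}\,m(\rho)\le\frac{m(\rho)}2,$$
provided that $\overline R$ is large. The other half of $m(\rho)$ comes from
$\{u>\theta\}$, and $(1+u)^2\le4$, so
\begin{equation}\label{half}
\big|\{u>\theta\}\cap B_\rho\big|\ge\frac{m(\rho)}8.
\end{equation}

The set $A:=\{v>0\}$ contains $\{u>\theta\}\cap B_\rho$ and is contained in
$\{u>0\}\cap B_{3\rho}$. Hence, by \eqref{half} and \eqref{doub},
\begin{equation}\label{vol}
0<\frac{m(\rho)}8\le|A|\le m(3\rho)\le3^{n+1}m(\rho).
\end{equation}
Suppose that $|A|\le|B_{\eps\rho}|/2$, where $\eps\in(0,1)$ and
$\eps\rho\ge1$. Then Theorem~\ref{LOW}, together with \eqref{gain},
\eqref{ener} and \eqref{vol}, gives
$$c\,\eps^{-s}\,\omega(\rho)\,|A|\le\EE(v;\R^n)\le C\,\omega(\rho)\,|A|.$$
We fix $\eps$, depending only on $n$, $s$ and $W$, so small that this is
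impossible, and we enlarge $\overline R$ to ensure that $\eps\rho\ge1$. It
follows that $|A|>|B_{\eps\rho}|/2$, and so $m(\rho)\ge c\rho^n$ by
\eqref{vol}. In view of the equality in \eqref{doub}, this means that
$\rho\ge cR$. Going back to \eqref{half}, we conclude that
$$\big|\{u>\theta_2\}\cap B_R\big|\ge\frac{m(\rho)}8\ge\overline c\,R^n.$$
The levels $\theta_1$ and $\theta_2$ have entered only in the choice of
$\overline R$, so the proof is complete. \qed

\begin{rem}\label{weak}
Instead of \eqref{W}, assume only that $W\ge0$ is a Borel function with
$W(-1)=0$, that the lower bound in \eqref{quad} holds for each $\theta$, and
that
$$W(a)\le W(b)+C(1+b)^2\qquad\text{for }-1\le a\le b\le1.$$
These conditions are implied by those of \cite[Remark 1.5]{SV} when $W$ stays
away from zero on compact subsets of $(-1,1)$, a property that is also used
there. Since $W$ may now be discontinuous, we start from
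$|\{u>\theta_1\}\cap B_{R_o}|\ge\mu>0$, with $R_o\ge1$, rather than from a
pointwise value. Then Theorem~\ref{DE} remains true, with $\overline R$
depending also on $R_o$ and $\mu$.

Indeed, let $\widetilde W(t):=\min\{W(t),(1+t)^2\}$. In Section~\ref{SUP} we
have $\widetilde W(v)+W(w)\le W(u)+Cf^2\chi_{S_r}$, so Theorem~\ref{UP} holds
with $\widetilde W$ in place of $W$ in the energy of $v$. The remaining
arguments use only the lower bound in \eqref{quad}, which $\widetilde W$
inherits, and one tests \eqref{stop} at $t=R_o$ instead of $t=1$.
\end{rem}

\section{Proof of Theorem \ref{LOW}}\label{SLOW}

Let $A:=\{v>0\}$. For $h\in\R^n$ and $t>0$ we define
$$D(h):=\big|\{x\in A:\ x+h\notin A\}\big|,\qquad
\overline D(t):=\frac1{|B_t|}\int_{B_t}D(h)\,dh.$$
By Fubini's theorem, the function $|A|-D(h)=|A\cap(A-h)|$ has integral $|A|^2$
over $\R^n$. Therefore
$$\overline D(t)\ge|A|-\frac{|A|^2}{|B_t|}\ge\frac{|A|}2
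\qquad\text{for }t\ge\ell.$$
Also, $D(kh)\le kD(h)$ for any integer $k\ge1$: if $x\in A$ and
$x+kh\notin A$, then one of the $k$ steps from $x+jh$ to $x+(j+1)h$ leaves
$A$. Thus $\overline D(kt)\le k\overline D(t)$, and the choice
$k:=\lceil\ell/t\rceil$ gives
\begin{equation}\label{Dlow}
\overline D(t)\ge\frac{|A|}4\min\Big\{\frac t\ell,1\Big\}
\qquad\text{for all }t>0.
\end{equation}

On the other hand, if $x\in A$ and $x+h\notin A$, then either
$0<v(x)\le1/2$, in which case $W(v(x))\ge c$ by \eqref{quad}, or
$v(x)-v(x+h)>1/2$. Hence
\begin{equation}\label{Dup}
D(h)\le C\int_{\R^n}W(v)\,dx+4\int_{\R^n}|v(x+h)-v(x)|^2\,dx.
\end{equation}
We integrate this inequality against the kernel
$$J(h):=\int_{|h|}^{+\infty}\frac{dt}{|B_t|\,(1+t)^{1+2s}},$$
which has total mass $1/(2s)$ and satisfies $J(h)\le C|h|^{-n-2s}$. Using
\eqref{Dup}, Fubini's theorem and \eqref{Dlow}, we find
\begin{align*}
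C\,\EE(v;\R^n)&\ge\int_{\R^n}D(h)J(h)\,dh
=\int_0^{+\infty}\frac{\overline D(t)\,dt}{(1+t)^{1+2s}}\\
&\ge\frac{|A|}{4\ell}\int_0^{+\infty}\frac{\min\{t,\ell\}\,dt}{(1+t)^{1+2s}}
=\frac{|A|\,\omega(\ell)}{8s},
\end{align*}
the last equality being an integration by parts. This proves
Theorem~\ref{LOW}. \qed

\end{document}
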